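\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{remark}{\textbf{Remark}}
\newcommand{\mE}{\mathrm{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Secrecy Capacity Regions of Parallel and Fading Broadcast Channels with Many Receivers or Partial State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parallel Gaussian broadcast channel with confidential messages (BCC) is studied with an arbitrary number of receivers, all of which decode a common message. Its secrecy capacity region is determined for one confidential message and any number of eavesdroppers, and for any number of confidential messages and one eavesdropper. The second result contains the capacity region of the $K$-receiver parallel Gaussian broadcast channel with common and private messages. When both numbers are unrestricted, membership in the secrecy capacity region is shown to be undecidable. The ergodic region of the fading BCC with full channel state information (CSI) is then obtained for any number of receivers. In the limit of long coherence time, the region is also found when the transmitter knows only the gain of the confidential receiver and, for two receivers, under arbitrary transmitter CSI, including none.
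\end{abstract}

\section{Introduction}

In Wyner's wire-tap channel \cite{Wyner}, a message must reach one receiver while staying hidden from another. Csisz\'ar and K\"orner \cite{CK} added a common message that both receivers decode, and solved the resulting broadcast channel with confidential messages (BCC) in the discrete memoryless case. Liang, Poor and Shamai \cite{LPS} found the secrecy capacity region of the parallel Gaussian BCC, and from it the ergodic region of the fading BCC. They assume two receivers and a transmitter with full channel state information (CSI). Under the same two assumptions, their result was extended to multiple antennas in \cite{Ly} and to two mutually confidential messages in \cite{LLPS,EU1}.

In this paper, we relax both assumptions for parallel and fading channels. Several special cases have been solved before. Without a common message, the secrecy capacity of parallel Gaussian channels with many eavesdroppers was found in \cite{LPV} and generalized in \cite{KL}, and the region for many confidential messages and one eavesdropper follows from \cite{EU2}. Less is known with a common message and more than two receivers; see \cite{Chia} for three-receiver discrete channels. Even without secrecy, the results we know for unmatched parallel Gaussian channels with common and private messages cover two receivers \cite{ElGamal}, and three receivers on two subchannels \cite{GD}. For fading channels with partial CSI, inner and outer bounds appear in \cite{Farsani,Basciftci}. Without a common message, the secrecy capacity is known for long coherence time when the transmitter knows the legitimate gain \cite{Gopala}, and for stochastically ordered gains \cite{Lin}.

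We begin with parallel Gaussian channels with any number of receivers and subchannels, and no ordering of the gains. Theorem~\ref{th:one} gives the secrecy capacity region for one confidential message and any number of eavesdroppers. Theorem~\ref{th:many} gives it for any number of confidential messages and one eavesdropper. Each contains Theorem~1 of \cite{LPS} and holds under strong secrecy. One would like a single formula of the same kind covering both. Theorem~\ref{th:undec} shows that there is none, because the general problem is undecidable.

We then turn to fading channels. Theorem~\ref{th:csi} gives the long-coherence region for two receivers under arbitrary transmitter CSI. Theorem~\ref{th:fad} treats any number of receivers when the gain of the confidential receiver is known. With full CSI it holds for every coherence time, and extends Corollary~2 of \cite{LPS}.

Our converses combine the relation between mutual information and minimum mean-square error \cite{GSV} and its single-crossing property \cite{GWSV} with the idea of the greedy algorithm for polymatroids \cite{Edmonds}. The relation of \cite{GSV} was applied to fading broadcast channels in \cite{TY}. Our codes build on the product codebooks of \cite{Gopala,LPV}, and their gain over plain superposition is related to indirect decoding \cite{NE}.

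Logarithms are natural unless bits are mentioned, and $C(x)=\frac12\log(1+x)$. We write $W_{[1,J]}$ for $(W_1,\ldots,W_J)$, and $\wedge$, $\vee$ for the coordinatewise minimum and maximum. A \emph{profile} is a bounded nonincreasing function $Q:(0,\infty)\to[0,\infty)$. We put
\[
\psi(q,u)=\frac{q}{1+uq},\qquad D(Q,s)=\frac12\int_0^s\psi(Q(u),u)\,du ,
\]
so that $D(q,s)=C(sq)$ for a constant profile $q$.

Section~\ref{sec:par} treats parallel channels and Section~\ref{sec:fad} treats fading channels. Section~\ref{sec:con} lists the cases that remain open.

\section{Parallel Gaussian BCCs}\label{sec:par}

There are $L$ subchannels. Over $n$ channel uses the source node sends $X=(X_1,\ldots,X_L)$ with $X_l\in\mathbb R^n$. An observer with gain vector $t\in[0,\infty)^L$ receives
\[
Y(t)=\big(\sqrt{t_l}\,X_l+N_l\big)_{l=1}^L ,
\]
where the noise has independent standard Gaussian entries. The powers $p_l=\frac1n\mE\|X_l\|^2$ must satisfy $\sum_lp_l\le P$. There are $K$ receivers with gain vectors $s_1,\ldots,s_K$, and a finite nonempty set $\cE$ of eavesdropper gain vectors. A code consists of:
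\begin{itemize}
\item independent uniform messages $W_0,W_1,\ldots,W_J$ of rates $R_0,R_1,\ldots,R_J$, where $J\le K$;
\item a stochastic encoder that maps the messages to $X$;
\item decoders with which every receiver estimates $W_0$, and receiver $j\le J$ also estimates $W_j$.
\end{itemize}
The \emph{secrecy capacity region} $\cC_s$ is the closure of the set of rate tuples for which there are codes with vanishing error probability and
\begin{equation}\label{eq:sec}
I(W_{[1,J]};Y(e)\mid W_0)\to0\qquad\text{for all }e\in\cE .
\end{equation}
Our converses use only that the left side is $o(n)$. For an eavesdropper that decodes $W_0$, this weaker condition is the usual equivocation condition, by Fano's inequality. Thus the model of \cite{LPS} is the case $K=2$, $J=1$, $\cE=\{s_2\}$. Colluding eavesdroppers with independent noises are covered by adding their gain vectors.

\subsection{Three Lemmas}

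Auxiliary variables are always independent of the noise, jointly with $X$. For such a variable $U$, let $F_U(t)=\frac1nI(X;Y(t)|U)$. This function is nondecreasing in $t$, and
\begin{equation}\label{eq:basic}
\tfrac1nI(U;Y(t))\le\sum_lC(t_lp_l)-F_U(t),\qquad
\tfrac1nI(V;Y(t)|U)=F_U(t)-F_{U,V}(t).
\end{equation}
A \emph{staircase} is a path in $[0,\infty)^L$ that starts at $0$ and consists of finitely many segments, each of which raises one coordinate. For $L=1$ we also allow the whole half-line. The first lemma separates the subchannels for all observers at once.

\begin{lemma}\label{lem:stair}
Fix $X$ and a staircase. To each $U$ one can assign profiles $Q_{U,l}\le p_l$ such that
\begin{equation}\label{eq:stair}
F_U(t)\ge\sum_lD(Q_{U,l},t_l)\qquad\text{for every }t,
\end{equation}
with equality when $t$ is on the staircase. Moreover, $Q_{(U,V),l}\le Q_{U,l}$.
\end{lemma}
\begin{IEEEproof}
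Let $\hat X_l=\mE[X_l|U,Y(t)]$ and $M_l(t)=\frac1n\mE\|X_l-\hat X_l\|^2$. The identity of \cite{GSV}, applied conditionally on $U$ and the other subchannel outputs, states that raising $t_l$ alone increases $F_U$ by $\frac12\int M_l\,dt_l$.

Let $t\le t'$ and $v=t_l'-t_l$. Observing $Y(t')$ is equivalent to observing $Y(t)$ and a second output $Y'$ with gains $t'-t$ and independent noise. The estimate $\hat X_l+c(Y_l'-\sqrt v\hat X_l)$ has error $(1-c\sqrt v)^2M_l(t)+c^2$. Minimizing over $c$ gives
\begin{equation}\label{eq:mmse}
M_l(t')\le\psi(M_l(t),t_l'-t_l).
\end{equation}
In particular, $M_l$ is nonincreasing and $M_l(t)\le\psi(p_l,t_l)$.

Let $\gamma_l(u)$ be the first point of the staircase whose $l$th coordinate is $u$. Define $Q_{U,l}(u)\in[0,p_l]$ by $\psi(Q_{U,l}(u),u)=M_l(\gamma_l(u))$, and set it to $0$ if there is no such point. Since $\psi(\psi(q,u),v)=\psi(q,u+v)$, inequality \eqref{eq:mmse} shows that $Q_{U,l}$ is nonincreasing. Conditioning on $V$ as well can only lower $M_l$, which gives the last claim.

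Integration along the staircase gives the equality in \eqref{eq:stair}. For general $t$, replace each point $\gamma$ of the staircase by $\gamma\wedge t$. The new path ends at a point at most $t$. Its $l$th coordinate reaches a value $u\le t_l$ at the point $\gamma_l(u)\wedge t$, where $M_l$ is at least $M_l(\gamma_l(u))$. Integration along this path gives \eqref{eq:stair}.
\end{IEEEproof}

Conversely, step profiles are realized by superposition codes, whose behavior as a function of the gain is known; see \cite{BS}. We need a version in which the codebooks are part of the auxiliary variable. Let $p\ge q_1\ge\cdots\ge q_N\ge q_{N+1}=0$ and $0\le b_1\le\cdots\le b_N$, and put
\[
r_i(u)=C(uq_i)-C(uq_{i+1}),
\]
which is nondecreasing in $u$. Let $U$ consist of a vector $X^0\sim\mathcal N(0,(p-q_1)I_T)$ and $N$ codebooks, all independent. Codebook $i$ has $e^{Tr_i(b_i)+o(T)}$ independent words $x_i(\cdot)\sim\mathcal N(0,(q_i-q_{i+1})I_T)$. With independent uniform indices $A_i$, we call
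\[
X=X^0+\sum_ix_i(A_i)\in\mathbb R^T
\]
a \emph{layered input} with levels $q_i$ and thresholds $b_i$.

\begin{lemma}\label{lem:layer}
For every scalar gain $u$, as $T\to\infty$,
\[
\tfrac1TI(X;Y(u)|U)\to\sum_ir_i(u\wedge b_i),\qquad
\tfrac1TI(U;Y(u))\to C(up)-\sum_ir_i(u\wedge b_i).
\]
Also, $H(A_i|U,Y(u))=o(T)$ whenever $b_i\le u$.
\end{lemma}
\begin{IEEEproof}
We have $I(X;Y|U)=\sum_iI(A_i;Y|U,A_{[1,i-1]})$. The $i$th term does not increase if the later codebooks are removed from the conditioning, since they are independent of the remaining variables and of $A_i$. The later layers then become white Gaussian noise, and $A_i$ indexes a random Gaussian code on a channel of capacity $r_i(u)$. Split this code into subcodes of rate slightly below $r_i(u)\wedge r_i(b_i)$, and reveal the subcode. The random coding theorem and Fano's inequality show that the term is at least $Tr_i(u\wedge b_i)-o(T)$. Summing over the layers with $b_i\le u$ proves the last claim.

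If there are $v$ such layers, then
\[
I(X;Y|U)\le H(A_{[1,v]})+TC(uq_{v+1})=T\sum_ir_i(u\wedge b_i)+o(T).
\]
This gives the first limit. The second follows because, unconditionally, $X\sim\mathcal N(0,pI_T)$.
\end{IEEEproof}

We use layered inputs as the letters of an outer code, to which standard wire-tap coding applies.

\begin{lemma}\label{lem:code}
Consider a memoryless channel with finitely many receivers $Y_k$ and eavesdroppers $Z_e$. Let $U,V_1,\ldots,V_J$ be independent, with each $V_j$ finite-valued. Let the input be drawn given these variables, with expected power strictly below the constraint and $I(U;Y_k)<\infty$. Then the secrecy capacity region contains
\[
R_0=\min_kI(U;Y_k),\qquad
R_j=\Big[I(V_j;Y_j|U)-\max_eI(V_j;Z_e|U,V_{[1,j-1]})\Big]^+ .
\]
\end{lemma}
\begin{IEEEproof}
Draw independent i.i.d.\ codewords $U^n(w_0)$ and $V_j^n(w_j,a_j)$. The encoder picks $a_j$ uniformly from a set whose rate slightly exceeds $\max_eI(V_j;Z_e|U,V_{[1,j-1]})$. If $R_j=0$, it draws a fresh i.i.d.\ $V_j^n$ instead. At rates slightly below those stated, each receiver decodes $w_0$, and receiver $j$ then decodes $(w_j,a_j)$.

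For secrecy we use soft covering \cite{Hayashi}: a random codebook of rate above $I(V;Z)$ induces an output law whose expected total variation distance from the i.i.d.\ law is exponentially small. This holds for any output alphabet when $V$ is finite-valued, since the information density is then bounded above. Fix the messages. For $j=J,\ldots,1$, apply soft covering with input $V_j$ and output $(Z_e,U,V_{[1,j-1]})$ to replace $V_j^n$ by a fresh i.i.d.\ sequence. The final law of $Z_e^n$ does not depend on $w_{[1,J]}$. The total distance is exponentially small and the messages have $O(n)$ bits, so the expected leakage tends to $0$.

By Markov's inequality, the random code meets the power constraint with probability bounded away from $0$. Hence one code meets all the requirements.
\end{IEEEproof}

The strict power inequality costs nothing below, as all powers can be scaled by a factor tending to $1$.

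\subsection{One Confidential Message}

\begin{theorem}\label{th:one}
Let $J=1$, and let $K$ and $\cE$ be arbitrary. Then $\cC_s$ is the union, over $0\le q_l\le p_l$ with $\sum_lp_l\le P$, of the nonnegative pairs satisfying
\begin{equation}\label{eq:one}
\begin{split}
R_0&\le\min_{1\le k\le K}\sum_l\big[C(s_{kl}p_l)-C((s_{kl}\wedge s_{1l})q_l)\big],\\
R_1&\le\min_{e\in\cE}\sum_l\big[C(s_{1l}q_l)-C((e_l\wedge s_{1l})q_l)\big].
\end{split}
\end{equation}
\end{theorem}
\begin{IEEEproof}
For achievability, use independent layered inputs on the subchannels, with one layer of level $q_l$ and threshold $s_{1l}$. Let $U$ collect their auxiliary variables and let $V_1$ collect their indices. Lemmas~\ref{lem:layer} and~\ref{lem:code} give \eqref{eq:one} as $T\to\infty$.

For the converse, apply Lemma~\ref{lem:stair} with $U=W_0$ and a staircase ending at $s_1$. Write $F$ and $Q_l$ for $F_{W_0}$ and $Q_{W_0,l}$. Choose $q_l\in[0,p_l]$ with $C(s_{1l}q_l)=D(Q_l,s_{1l})$. The function $\psi(Q_l(u),u)-\psi(q_l,u)$ has integral $0$ over $(0,s_{1l}]$, and it can change sign only from positive to negative. Hence $D(Q_l,a)\ge C(aq_l)$ for $a\le s_{1l}$, and
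\[
F(t)\ge\sum_lC((t_l\wedge s_{1l})q_l)\quad\text{for all }t,\text{ with equality at }t=s_1 .
\]
By \eqref{eq:basic}, for every $t$,
\begin{equation}\label{eq:c0}
\tfrac1nI(W_0;Y(t))\le\sum_l\big[C(t_lp_l)-C((t_l\wedge s_{1l})q_l)\big].
\end{equation}
Next, degrade $Y(t)$ to $Y(t\wedge s_1)$, and use \eqref{eq:basic} and the monotonicity of $F_{W_0,W_1}$. This gives
\begin{equation}\label{eq:c1}
\begin{split}
\tfrac1n\big[I(W_1;Y(s_1)|W_0)-I(W_1;Y(t)|W_0)\big]&\le F(s_1)-F(t\wedge s_1)\\
&\le\sum_l\big[C(s_{1l}q_l)-C((t_l\wedge s_{1l})q_l)\big].
\end{split}
\end{equation}
Take $t=s_k$ in \eqref{eq:c0} and $t=e$ in \eqref{eq:c1}. Fano's inequality and secrecy give \eqref{eq:one} up to $o(1)$, and the region is compact.
\end{IEEEproof}

For $K=2$ and $\cE=\{s_2\}$, it is best to take $q_l=0$ wherever $s_{2l}\ge s_{1l}$, and \eqref{eq:one} becomes the region of \cite{LPS}. With more receivers, the minimum $s_{kl}\wedge s_{1l}$ in the bound on $R_0$ matters. A receiver that is stronger than receiver~1 on a subchannel loses only the rate of the confidential layer there.

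For example, let $P=30$, $s_1=(1,1)$, $s_2=(5,0)$, $s_3=(0,5)$ and $\cE=\{s_2,s_3\}$. The choice $p_l=15$, $q_l=3$ achieves $(R_0,R_1)=(2,1)$ bits. The direct extension of the formula of \cite{LPS} would subtract $C(s_{kl}q_l)$ in the bound on $R_0$. Since $R_1=1$ bit requires $q_1,q_2\ge3$, and some $p_l\le15$, it would allow only $R_0\le\frac12\log_2\frac{76}{16}<1.13$ bits.

\begin{remark}\label{rem:conc}
Put $x_l=C(s_{1l}q_l)$. For $0\le a\le s_{1l}$ with $s_{1l}>0$, the function $C(aq_l)=\frac12\log(1-a/s_{1l}+e^{2x_l}a/s_{1l})$ is convex in $x_l$. So every summand in \eqref{eq:one} is concave in $(p_l,x_l)$ on the convex set $0\le x_l\le C(s_{1l}p_l)$. The optimal power allocations therefore solve a convex program.
\end{remark}

\subsection{One Eavesdropper}

Now let $\cE=\{e\}$. On subchannel $l$, list the distinct values among $0,e_l,s_{1l},\ldots,s_{Kl}$ as $0=g_{l0}<g_{l1}<\cdots<g_{lN_l}$. A power allocation is a choice of
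\[
p_l\ge q_{l1}\ge\cdots\ge q_{lN_l}\ge q_{l,N_l+1}=0,\qquad\sum_lp_l\le P .
\]
Put $r_{li}(u)=C(uq_{li})-C(uq_{l,i+1})$, and $s_{\cJ l}=\max_{j\in\cJ}s_{jl}$ for nonempty $\cJ\subseteq\{1,\ldots,J\}$.

\begin{theorem}\label{th:many}
Let $\cE=\{e\}$, and let $J\le K$ be arbitrary. Then $\cC_s$ is the union over power allocations of the nonnegative tuples satisfying
\begin{equation}\label{eq:many}
\begin{split}
R_0&\le\alpha:=\min_{1\le k\le K}\sum_l\Big[C(s_{kl}p_l)-\sum_ir_{li}(s_{kl}\wedge g_{li})\Big],\\
\sum_{j\in\cJ}R_j&\le\beta(\cJ):=\sum_l\ \sum_{i:\,e_l<g_{li}\le s_{\cJ l}}\big[r_{li}(g_{li})-r_{li}(e_l)\big]\quad\text{for all }\cJ .
\end{split}
\end{equation}
\end{theorem}
\begin{IEEEproof}
The function $\beta$ is a weighted coverage function, so it is monotone and submodular. By \cite{Edmonds}, each tuple satisfying \eqref{eq:many} is dominated by a convex combination of the points
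\begin{equation}\label{eq:vertex}
R_0^*=\alpha,\qquad R_j^*=\beta(\{1,\ldots,j\})-\beta(\{1,\ldots,j-1\})
\end{equation}
obtained from the different numberings of receivers $1,\ldots,J$, where $\beta(\emptyset)=0$. For a given numbering, put $t_0=e$ and $t_j=e\vee s_1\vee\cdots\vee s_j$.

\emph{Achievability.} By time sharing it suffices to achieve \eqref{eq:vertex}. We may assume $q_{li}=q_{l,i+1}$ whenever $g_{li}\le e_l$. Lowering those levels leaves $\beta$ unchanged and, by \eqref{eq:step} below, does not decrease $\alpha$. Use independent layered inputs with levels $q_{li}$ and thresholds $g_{li}$. Let $V_j$ collect the indices of the layers with $t_{j-1,l}<g_{li}\le t_{jl}$. The remaining indices are local randomness.

Every layer in $V_j$ has $g_{li}\le s_{jl}$. By Lemma~\ref{lem:layer}, $\frac1TI(V_j;Y(s_j)|U)$ tends to the sum of $r_{li}(g_{li})$ over these layers. Conditioning on $V_{[1,j-1]}$ or on $V_{[1,j]}$ removes the first few layers of each subchannel and leaves a layered input. Hence $\frac1TI(V_j;Y(e)|U,V_{[1,j-1]})$ tends to the sum of $r_{li}(e_l)$ over the same layers. Lemma~\ref{lem:code} gives \eqref{eq:vertex}.

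\emph{Convexity.} Let $\bar Q_l$ be the profile equal to $q_{li}$ on $(g_{l,i-1},g_{li}]$ and to $0$ beyond $g_{lN_l}$. Differentiation in $u$ shows that
\begin{equation}\label{eq:step}
\sum_ir_{li}(u\wedge g_{li})=D(\bar Q_l,u).
\end{equation}
Define $v=v(l,\cJ)$ by $g_{lv}=e_l\vee s_{\cJ l}$. Since $\sum_{i>v}r_{li}(u)=C(uq_{l,v+1})$, it follows that
\begin{equation}\label{eq:beta}
\beta(\cJ)=\sum_l\frac12\int_{e_l}^{g_{lv}}\big[\psi(\bar Q_l(u),u)-\psi(q_{l,v+1},u)\big]du .
\end{equation}
Drop the index $l$ and use the variables $x_i=C(g_iq_i)-C(g_{i-1}q_i)$, which are strictly increasing in $q_i$. Then $D(\bar Q,g_i)=x_1+\cdots+x_i$. For $0\le a\le g_{i-1}$, the derivative of $C(g_{i-1}q_i)-C(aq_i)$ with respect to $x_i$ is
\[
\frac{g_{i-1}-a}{g_i-g_{i-1}}\cdot\frac{1+g_iq_i}{1+aq_i}.
\]
This is nondecreasing in $q_i$, so the function is convex in $x_i$. Thus $\alpha$ and every $\beta(\cJ)$ are concave in $(p,x)$. The constraints $q_1\le p$ and $q_i\le q_{i-1}$ read $x_1\le C(g_1p)$ and $C(g_{i-1}q_i)-C(g_{i-2}q_i)\le x_{i-1}$, and they define a convex set. So the union in the theorem is convex. It is also compact and closed under decreasing rates.

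\emph{Converse.} Take a sequence of good codes with rates $R$, and weights $\mu_0,\ldots,\mu_J\ge0$. By convexity, it suffices to find a point $R^*$ of the union with $\mu\cdot R\le\mu\cdot R^*+o(1)$. Number the receivers so that $\mu_1\ge\cdots\ge\mu_J$. Apply Lemma~\ref{lem:stair} with a staircase through $t_0,\ldots,t_J$ and with $U_j=W_{[0,j]}$. This gives profiles $Q_{0l}\ge\cdots\ge Q_{Jl}$. By Fano's inequality, secrecy, and the equality case of \eqref{eq:stair},
\begin{equation}\label{eq:rj}
\begin{split}
R_j-o(1)&\le\tfrac1n\big[I(W_j;Y(t_j)|U_{j-1})-I(W_j;Y(e)|U_{j-1})\big]\\
&=\sum_l\frac12\int_{e_l}^{t_{jl}}\big[\psi(Q_{j-1,l}(u),u)-\psi(Q_{jl}(u),u)\big]du .
\end{split}
\end{equation}
Let $Q_l^*$ equal $Q_{0l}$ on $(0,t_{1l}]$, equal $Q_{j-1,l}$ on $(t_{j-1,l},t_{jl}]$ for $j\ge2$, and vanish beyond $t_{Jl}$. It is a profile, and $Q_l^*\le Q_{0l}$. The sum of the first $j$ inequalities \eqref{eq:rj} telescopes at each $u$, giving
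\begin{equation}\label{eq:sum}
R_1+\cdots+R_j-o(1)\le\sum_l\frac12\int_{e_l}^{t_{jl}}\big[\psi(Q^*_l(u),u)-\psi(Q_{jl}(u),u)\big]du .
\end{equation}

Choose $q_{li}$ so that $\psi(q_{li},u)$ and $\psi(Q_l^*(u),u)$ have the same integral over $(g_{l,i-1},g_{li}]$. Then $q_{li}$ lies between the infimum and the supremum of $Q_l^*$ on that interval, so this is a power allocation. Also $D(\bar Q_l,g_{li})=D(Q_l^*,g_{li})\le D(Q_{0l},g_{li})$ for all $i$. Hence \eqref{eq:basic}, \eqref{eq:stair} and \eqref{eq:step} give $R_0\le\alpha+o(1)$.

For $u\le t_{jl}<u'$ we have $Q_l^*(u')\le Q_{jl}(u')\le Q_{jl}(u)$. So if $g_{lv}=t_{jl}$, then $q_{l,v+1}\le Q_{jl}(u)$ for all $u\le t_{jl}$. Comparing \eqref{eq:sum} with \eqref{eq:beta} gives
\[
R_1+\cdots+R_j\le\beta(\{1,\ldots,j\})+o(1)\qquad\text{for all }j.
\]
Summation by parts now yields $\mu\cdot R\le\mu\cdot R^*+o(1)$ for the point \eqref{eq:vertex}.
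\end{IEEEproof}

For $e=0$ the condition \eqref{eq:sec} is void, and we obtain the following extension of the Gaussian results of \cite{ElGamal,GD}.

\begin{corollary}
For all $K$ and $L$, the capacity region of the parallel Gaussian broadcast channel with a common message and $K$ private messages is the union of the regions \eqref{eq:many} with $J=K$ and $e=0$.
\end{corollary}

\subsection{Many Messages and Many Eavesdroppers}

Suppose that the gains and $P$ are rational and the rates are whole numbers of bits. After exponentiation, \eqref{eq:one} and \eqref{eq:many} are systems of polynomial inequalities in the powers. Membership in these regions is therefore decidable, by Tarski's decision procedure. The next theorem shows that no effectively constructible description of this kind covers the general case.

Let $\bar\Gamma_d^*$ be the closure of the set of functions $S\mapsto H(\xi_S)$, $S\subseteq[d]=\{1,\ldots,d\}$, where $\xi_1,\ldots,\xi_d$ are finite-valued random variables. It is a closed convex cone. We use two facts about it.
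\begin{itemize}
\item No algorithm decides, given $d$ and an integer-valued $h$, whether $h\in\bar\Gamma_d^*$ \cite[Theorem~1]{Yashfe}.
\item If $\sum_S\lambda_SH(\xi_S)\ge0$ holds for all discrete variables, then $\nu_a:=\sum_{S\ni a}\lambda_S\ge0$ for each $a$, and the inequality
\begin{equation}\label{eq:chan}
\sum_S\lambda_SH(\xi_S)-\sum_a\nu_a\big[H(\xi_{[d]})-H(\xi_{[d]\setminus a})\big]\ge0
\end{equation}
also holds for all discrete variables \cite{Chan}.
\end{itemize}
The idea of encoding $\bar\Gamma_d^*$ in a capacity region is due to Chan and Grant \cite{CG}, who did so for network coding.

\begin{theorem}\label{th:undec}
No algorithm decides whether a given tuple of whole-bit rates lies in $\cC_s$ for a given parallel Gaussian BCC. This holds even if all gains are $0$ or $1$ and $P=3L$.
\end{theorem}
\begin{IEEEproof}
We work in bits, so that $C(3)=1$. Let $h$ be integer-valued. We may assume that $h(\emptyset)=0$ and that $h$ is monotone and submodular, since otherwise $h\notin\bar\Gamma_d^*$. We may also delete the elements $a$ with $h(\{a\})=0$. Put $c(S)=\sum_{a\in S}h(\{a\})$ and $\rho=c([d])$.

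The subchannels form disjoint groups: $G_0$ of size $\rho$, a group $G_a$ of size $h(\{a\})$ for each $a\in[d]$, and a group $G'_S$ of size $h(S)$ for each nonempty $S\subseteq[d]$. Put $G_S=\bigcup_{a\in S}G_a$. An observer \emph{sees} the subchannels on which its gain is $1$. For each nonempty $S$ there are
\begin{itemize}
\item a receiver with confidential message $W_S$, which sees $G_0\cup G_S\cup G_S'$;
\item a \emph{test} receiver, which sees $G_S$ and $\rho-c(S)+h(S)$ subchannels of $G_0$;
\item an eavesdropper, which sees $G_0\cup G_S'$.
\end{itemize}
One further receiver sees $G_0$, and one further eavesdropper sees $G_0\cup G_{[d]}$. We show that the tuple $R_0=\rho$, $R_S=h(S)$ lies in $\cC_s$ if and only if $h\in\bar\Gamma_d^*$.

Suppose that $h\in\bar\Gamma_d^*$. Fix a small $\epsilon>0$ and variables with $|H(\xi_S)-h(S)|\le\epsilon$ for all $S$. A point-to-point code of power $3$ lets each subchannel carry $n'=\lceil(1+2\epsilon)n\rceil$ bits in $n'+o(n)$ uses. Let $W_0$ have $\lfloor n(\rho-2\epsilon)\rfloor$ bits, and let $W_S$ have $\lfloor n(h(S)-2\epsilon)\rfloor$ bits. A random table, which is part of the code, assigns to each $w_0$ independent uniform strings $z_0(w_0),\ldots,z_d(w_0)$ that fill $G_0,\ldots,G_d$.

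The encoder draws $n$ i.i.d.\ copies of $\xi_{[d]}$. On $G_0$ it sends $z_0(W_0)$. On $G_a$ it sends the modulo-2 sum of $z_a(W_0)$ and an almost lossless description of $\xi_a^n$. On $G_S'$ it sends $W_S\oplus\kappa_S$, where the key $\kappa_S$ is a function of $\xi_S^n$ that is exponentially close to uniform. Such a key exists by random hashing, because its rate is below $H(\xi_S)$.

A receiver that sees all of $G_0$ decodes $W_0$. The receiver of $W_S$ then recovers $\xi_S^n$, $\kappa_S$ and $W_S$. A test receiver sees $n'(\rho+h(S))$ bits, and looks for a value $w_0$ that is consistent with one of the at most $2^{n(h(S)+2\epsilon)}$ typical values of $\xi_S^n$. The expected number of wrong candidates is at most $2^{(n-n')(\rho+h(S))}$, which tends to $0$. So some table has vanishing error probability. Given $W_0$, an eavesdropper learns either a single string $W_S\oplus\kappa_S$ or a function of $\xi_{[d]}^n$. Hence \eqref{eq:sec} holds, and we let $\epsilon\to0$.

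Conversely, suppose that the tuple lies in $\cC_s$, and take codes whose rates approach it. Write $F(G)$ for $F_{W_0}$ at the indicator vector of $G$. This function is monotone and subadditive, and $F(G)\le\sum_{l\in G}C(p_l)$. The first inequality in \eqref{eq:c1}, applied to $W_S$ and the two kinds of eavesdropper, gives
\[
h(S)\le F(G_S)+o(1),\qquad h(S)\le F(G'_S)+o(1).
\]
Using also the receiver that sees only $G_0$, we get $\sum_{l\in G}C(p_l)\ge|G|-o(1)$ for every group $G$. Since $\sum_lp_l\le3L$ and $C$ is strictly concave, $p_l\to3$ for all $l$. Now \eqref{eq:basic} for the test receiver gives $\rho\le\rho+h(S)-F(G_S)+o(1)$. Therefore $f(S):=F(G_S)$ converges to $h(S)$.

It remains to show that $f\in\bar\Gamma_d^*$ for each code. Take any valid inequality $\sum_S\lambda_SH(\xi_S)\ge0$. Apply \eqref{eq:chan}, conditionally on $W_0$, to the outputs on $G_1,\ldots,G_d$ quantized with mesh $\delta$. These outputs have bounded densities and finite second moments, so the quantized entropies equal the differential entropies plus $\log(1/\delta)$ per dimension, up to an error that vanishes with $\delta$. In \eqref{eq:chan}, the coefficients of the sets containing any given $a$ sum to zero. Hence the mesh terms cancel, and the noise entropies can be subtracted as well. Letting $\delta\to0$ gives
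\[
\sum_S\lambda_Sf(S)\ge\sum_a\nu_a\big[f([d])-f([d]\setminus a)\big]\ge0 .
\]
Thus $f$ satisfies every linear inequality valid on the closed convex cone $\bar\Gamma_d^*$, and so belongs to it. The same is then true of its limit $h$.
\end{IEEEproof}

\section{Fading BCCs}\label{sec:fad}

We now consider block fading with coherence time $T$. In block $l$, receiver $k$ observes
\[
Y_{kl}=\sqrt{S_{kl}}\,X_l+N_{kl}\in\mathbb R^T .
\]
A complex channel use amounts to two real uses once the phase is removed, so complex fading is included. The states $(\Theta_l,S_{1l},\ldots,S_{Kl})$ are i.i.d.\ copies of a random vector $(\Theta,S_1,\ldots,S_K)$ with $\mE\,C(S_k)<\infty$. The receivers know the states. The source node learns only $\Theta_l$, at the start of block $l$, and its expected power per channel use is at most $P$. Our converses hold even if it knows all the $\Theta_l$ in advance.

All receivers decode $W_0$. Receiver~1 also decodes $W_1$, which must be secret from each of receivers $2,\ldots,K$ in the sense of \eqref{eq:sec}. Let $\cC_T$ be the secrecy capacity region as the number $L$ of blocks grows. We call $\cR$ the \emph{long-coherence region} if $\cC_T\subseteq\cR$ for every $T$, and each point of $\cR$ is a limit of points of $\cC_T$ as $T\to\infty$. All expectations below are finite because $C(Sp)\le C(S)+C(p)$.

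\begin{theorem}\label{th:csi}
Let $K=2$ and let $\Theta$ be arbitrary. The long-coherence region is the closure of the set of nonnegative pairs satisfying
\begin{equation}\label{eq:csi}
\begin{split}
R_0&\le\min_k\mE\big[C(S_kp)-D(Q,S_k)\big],\\
R_1&\le\mE\,\Delta(S_1)-\mE\,\Delta(S_2),\qquad\Delta(s):=D(Q,s)-D(Q',s),
\end{split}
\end{equation}
for some power $p$ and profiles $Q'\le Q\le p$ that depend measurably on $\Theta$, with $\mE\,p\le P$.
\end{theorem}
\begin{IEEEproof}
We prove achievability for any $K$, with $\mE\,\Delta(S_2)$ replaced by $\max_{k\ge2}\mE\,\Delta(S_k)$. Fix an integer $m$. Truncate $p,Q,Q'$ at $m$ and round their values down to multiples of $1/m$. Round the argument $u$ up to a multiple of $1/m$, and set the profiles to $0$ for $u>m$. This preserves order and monotonicity, and leaves finitely many triples $(p,Q,Q')$. As $m\to\infty$ the profiles converge at their points of continuity, so the rates converge by dominated convergence.

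For one such triple, let $q_1>\cdots>q_N$ be the positive values taken by $Q$ or $Q'$. Put $b_i=\sup\{u:Q(u)\ge q_i\}$ and $b_i'=\sup\{u:Q'(u)\ge q_i\}$, with $\sup\emptyset=0$. Both sequences are nondecreasing, and $b_i'\le b_i$. As in \eqref{eq:step},
\[
D(Q,s)=\sum_ir_i(s\wedge b_i),\qquad D(Q',s)=\sum_ir_i(s\wedge b_i').
\]
Take a layered input with thresholds $b_i$. Split codebook $i$ into equal subcodes of rate $r_i(b_i')$, and let $V$ list the subcodes that contain the $A_i$. Given $V$, the input is layered with thresholds $b_i'$. Lemma~\ref{lem:layer} therefore gives $\frac1TI(V;Y(s)|U)\to\Delta(s)$ for every $s$.

Take an independent copy of this construction for each triple, and in each block transmit the one selected by $\Theta$. This defines a memoryless channel with outputs $(\Theta,S_k,Y_k)$. Lemma~\ref{lem:code} and dominated convergence give \eqref{eq:csi} as $T\to\infty$.

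For the converse we follow \cite{CK}. Given $\Theta_{[1,L]}$, the gains are independent of the messages and the input, so receiver $k$ needs only $Z_{kl}=(S_{kl},Y_{kl})$. Put
\[
U_l=\big(W_0,\Theta_{[1,L]},Z_{1,[1,l-1]},Z_{2,[l+1,L]}\big).
\]
Fano's inequality and the chain rule give $LTR_0\le\sum_lI(U_l;Z_{kl}|\Theta_l)+o(L)$ for $k=1,2$. Telescoping $I(W_1;Z_{1,[1,l]},Z_{2,[l+1,L]}|W_0,\Theta_{[1,L]})$ over $l$ and using secrecy gives
\[
LTR_1\le\sum_l\big[I(W_1;Z_{1l}|U_l)-I(W_1;Z_{2l}|U_l)\big]+o(L).
\]
Choose $l$ uniformly at random, and put $U=(l,U_l)$, $X=X_l$ and $\Theta=\Theta_l$. Given $\Theta$, the gains and the noise of this block are independent of $(U,W_1,X)$. Let $p=\frac1T\mE[\|X\|^2|\Theta]$. For each value of $\Theta$, apply Lemma~\ref{lem:stair} to this single subchannel of length $T$, with the half-line as the staircase. We obtain profiles $Q'\le Q\le p$ with $F_U=D(Q,\cdot)$ and $F_{U,W_1}=D(Q',\cdot)$. By \eqref{eq:basic}, the two bounds above give \eqref{eq:csi} up to $o(1)$.
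\end{IEEEproof}

The profile $Q'$ describes artificial noise that is itself a codeword, so that it can be removed in strong fading states. In many cases the optimal profiles are explicit.

\begin{corollary}\label{cor:nocsi}
Let $K=2$, let the source node have no CSI, and put $\Phi_k(u)=\Pr(S_k>u)$. Suppose that $\Phi_1\ge\Phi_2$ almost everywhere on an interval $(a,b)$, where $0\le a\le b\le\infty$, and $\Phi_1\le\Phi_2$ almost everywhere outside it. Then the secrecy capacity tends, as $T\to\infty$, to
\[
\frac12\int_0^\infty\big[\Phi_1(u)-\Phi_2(u)\big]^+\frac{P}{1+uP}\,du .
\]
\end{corollary}
\begin{IEEEproof}
The bound on $R_1$ in \eqref{eq:csi} equals $\frac12\int(\Phi_1-\Phi_2)[\psi(Q(u),u)-\psi(Q'(u),u)]\,du$, and the bracket lies in $[0,\psi(P,u)]$. The stated value is attained by $Q=P\mathbf 1_{u\le b}$ and $Q'=P\mathbf 1_{u\le a}$.
\end{IEEEproof}

The corollary covers every pair of Nakagami channels. Two distinct gamma densities cross at most twice, so their tails cross at most once. For a numerical example, let $S_1$ be exponential with mean $1$, and let $S_2=1$ and $P=1$. The usual Gaussian wire-tap rate $[\mE\,C(S_1)-C(1)]^+$ is $0$ by Jensen's inequality. Corollary~\ref{cor:nocsi} gives $\frac12\int_1^\infty e^{-u}(1+u)^{-1}du\approx0.066$ nats.

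When the source node knows the gain of receiver~1, one layer suffices and the number of receivers may be arbitrary.

\begin{theorem}\label{th:fad}
Let $K\ge2$ be arbitrary and let $S_1$ be a function of $\Theta$. The long-coherence region is the closure of the set of nonnegative pairs satisfying
\begin{equation}\label{eq:fad}
\begin{split}
R_0&\le\min_{k\ge1}\mE\big[C(S_kp)-C((S_k\wedge S_1)q)\big],\\
R_1&\le\min_{k\ge2}\mE\big[C(S_1q)-C((S_k\wedge S_1)q)\big]
\end{split}
\end{equation}
for some functions $0\le q(\Theta)\le p(\Theta)$ with $\mE\,p\le P$. If $\Theta=(S_1,\ldots,S_K)$, this region equals $\cC_T$ for every $T$, and the states need only be stationary and ergodic.
\end{theorem}
\begin{IEEEproof}
For long coherence, take $Q=q\mathbf 1_{u\le S_1}$ and $Q'=0$ in the achievability proof of Theorem~\ref{th:csi}.

With full CSI, fix $m$ and stay silent when some gain exceeds $m$. Truncate and round down $p$ and $q$ as before. Round the gains to multiples of $1/m$, downward for decoding and upward for secrecy. This divides the active states into finitely many cells, of probabilities $\pi_c>0$. Take $N$ large and integers $L_c$ slightly below $N\pi_c$. Apply Theorem~\ref{th:one} to the parallel channel with $L_c$ copies of cell $c$. Send a code of length $nT$ for that channel over $nN$ blocks, using the first $nL_c$ blocks whose state lies in cell $c$. By the ergodic theorem, there are enough such blocks with probability tending to $1$. A shortage increases neither the power nor the leakage. The rates approach \eqref{eq:fad} as $N\to\infty$ and then $m\to\infty$.

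For the converse, condition on $\Theta_{[1,L]}$, which fixes the gains of receiver~1, and regard the blocks as subchannels of length $T$. The proof of Theorem~\ref{th:one} gives $q_l\le p_l$, depending only on $\Theta_{[1,L]}$, for which \eqref{eq:c0} and \eqref{eq:c1} hold for \emph{every} $t$. The gains are conditionally independent of the messages and the input, so we may average over $t=(S_{k1},\ldots,S_{kL})$. This gives \eqref{eq:fad} up to $o(1)$, with $(p_l,q_l)$ in place of $(p,q)$ and with each expectation also averaged over $l$.

Finally, $S_{kl}$ is independent of $\Theta_{[1,L]}$ given $\Theta_l$. This is trivial with full CSI and follows from the independence of the blocks otherwise. Replace $p_l$ and $x_l=C(S_{1l}q_l)$ by their conditional means given $\Theta_l=\theta$, averaged over $l$. By Remark~\ref{rem:conc} and Jensen's inequality, this defines admissible $p(\theta)$ and $q(\theta)$ and decreases none of the bounds.
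\end{IEEEproof}

\begin{remark}
For $K=2$ and full CSI, Theorem~\ref{th:fad} gives the fading region of \cite{LPS}. For $K=2$, $\Theta=S_1$ and $R_0=0$, it gives the main-channel CSI result of \cite{Gopala}.
\end{remark}

\section{Conclusions}\label{sec:con}

We have determined the secrecy capacity region of the parallel Gaussian BCC with any number of receivers whenever there is a single confidential message or a single eavesdropper. Without either restriction, membership in the region is undecidable. That result concerns channels of unbounded size, and it leaves open small cases such as two confidential messages with two eavesdroppers.

For fading channels, we have obtained the ergodic region for any number of receivers with full CSI, and the long-coherence region when $K=2$ or when the gain of receiver~1 is known. With partial CSI and a fixed coherence time, our regions are only outer bounds. The case of three or more receivers with an unknown gain to receiver~1 also remains open.

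\end{document}
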